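\documentclass[sigconf,nonacm]{acmart}
\usepackage{amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\siga}{\textup{\textsc{sig}}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A short proof of the cover criterion in free algebras over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the cover criterion of Hofstadler and Verron for signature Gr\"obner bases in the mixed algebra $R[X]\langle Y\rangle$ over a principal ideal domain $R$, and deduce the correctness of their algorithm.

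The proof consists of two independent facts about \emph{staggered sums}, which are sums of regularly irreducible multiples of basis elements with distinct signatures. By the cover condition, every module element is such a sum up to a syzygy. By completeness, the leading terms in such a sum do not cancel. Bases up to a signature, super reductions and special B\'ezout coefficients are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Gr\"obner bases turn questions about ideals into questions about leading terms. Buchberger's theory for commutative polynomials over a field~\cite{Buc} has counterparts for coefficients in a ring~\cite{KRK}, for noncommuting variables~\cite{Ber,Mor}, and for both together~\cite{MZ}. Signature algorithms~\cite{Fau,EF} also record the leading term of a representation of each polynomial by the generators. This lets them skip many reductions and gives access to the syzygies.

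The cover criterion of Gao, Volny and Wang~\cite[Thm.~2.4]{GVW} certifies the output of such an algorithm from leading terms and signatures alone. Francis and Verron~\cite[Thm.~3.1]{FV} carried it from fields to principal ideal domains (PIDs). Hofstadler and Verron~\cite[Thm.~5.3]{HV} then proved it in the mixed algebra $R[X]\langle Y\rangle$ over a PID, and based their algorithm on it. It has since become the verification step of a modular algorithm in free algebras~\cite{HL}.

The proof in~\cite{HV}, like that in~\cite{FV}, is adapted from~\cite{GVW}. It takes a counterexample of minimal signature, so that the candidate basis is known to be correct below that signature. The counterexample is then compared with a well-chosen multiple of a basis element, in several cases. Over a ring, the two can have the same leading monomial but unrelated leading coefficients. This case calls for a further notion, super reducibility, and for a proposition relating it to ordinary reducibility for bases up to a signature~\cite[Prop.~4.14]{HV}.

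In this paper, we expand every element instead of analysing a counterexample. Call a sum of multiples of basis elements \emph{staggered} if the signatures of the summands strictly decrease and no summand admits a regular reduction. We show the following.
\begin{itemize}
\item If the basis is complete, then every nonempty staggered sum is sig-reducible (Proposition~\ref{prop:reducible}). This uses neither covers nor the given syzygies.
\item If the cover conditions hold, then a plain division writes every module element as a staggered sum plus a known syzygy (Proposition~\ref{prop:expand}). This uses no completeness assumption.
\end{itemize}
Neither statement relies on the other or on the basis being correct in smaller signatures, and together they give the criterion at once. We prove everything from the definitions, for arbitrary orderings and possibly infinite bases.

Several ingredients are not new. Choosing a multiple with least leading monomial, and deducing from the cover condition that it has no regular reduction, is due to~\cite{GVW}. Absorbing a sum of two leading terms into a G-polynomial is the computation in~\cite[Prop.~2.19]{FV}. Over a field, our approach is the familiar linear algebra view of signatures. It is found in the staggered linear bases of Gebauer and M\"oller~\cite{GM,HJ}, from which we take the name, in Sun's exposition~\cite{Sun}, and in the rewrite bases of Eder and Roune~\cite{ER} and Lairez~\cite{Lai}. The axioms of~\cite{Lai} include free algebras but require a coefficient field. Our contribution is the observation that this view works over a PID once linear bases are replaced by staggered sums, and that it splits the criterion into the two statements above.

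\section{The mixed algebra}

Let $R$ be a PID, and let $X$ and $Y$ be finite sets of variables. The \emph{mixed algebra} $A=R[X]\langle Y\rangle$ has as an $R$-basis the \emph{monomials} $ua$, where $u$ is a commutative monomial in $X$ and $a$ is a word in $Y$. The variables in $X$ are central.

Fix $f_1,\dots,f_r\in A$. Let $\Sigma=(A\otimes_{R[X]}A)^r$, an $A$-bimodule having as an $R$-basis the \emph{module monomials} $ua\varepsilon_ib$, with $a,b$ words and $1\le i\le r$. Let $\alpha\mapsto\overline\alpha$ be the bimodule homomorphism $\Sigma\to A$ with $\overline{\varepsilon_i}=f_i$. The elements of its kernel are the \emph{syzygies}. A labeled polynomial $f^{[\alpha]}$ of~\cite{HV} is the pair $(\overline\alpha,\alpha)$, so we simply write $\alpha$ for it.

We fix well-orderings $<$ of the monomials and $\prec$ of the module monomials, each compatible with multiplication. No relation between the two is assumed. A \emph{term} is a monomial or module monomial times a nonzero element of $R$. Terms are compared through their monomials, $\simeq$ means that the monomials agree, and $0$ lies below all terms.

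The \emph{signature} $\sig(\alpha)$ is the largest term of $\alpha\in\Sigma$, including its coefficient. We write $\lt(\alpha)$, $\lm(\alpha)$, $\lc(\alpha)$ for the leading term, monomial and coefficient of the polynomial $\overline\alpha$. These three are $0$ for a syzygy, and $\sig(0)=0$.

A \emph{shift} $w=ua\otimes b$ acts on $A$ and on $\Sigma$ by $wx=uaxb$. Shifts are closed under composition and strictly increasing on monomials and module monomials. Hence they commute with $\sig$, $\lt$ and $\lm$. The \emph{multiples} of $x$ are the elements $cwx$ with $c\in R$ and $w$ a shift, and $x$ \emph{divides} its multiples. For $S\subseteq\Sigma$, let $S^*$ consist of $0$ and all multiples of elements of $S$.

\section{Signature Gr\"obner bases}

Throughout, $G\subseteq\Sigma$ is a set containing no syzygy, and $H\subseteq\Sigma$ is a set of syzygies. Since $R$ is a domain, the only syzygy in $G^*$ is $0$. We recall the notions of~\cite{HV} in our notation.

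\begin{definition}
Let $\alpha\in\Sigma$. A \emph{reducer} of $\alpha$ is an element $g\in G^*$ with
\[
 \lt(g)=\lt(\alpha)\neq0\quad\text{and}\quad\sig(g)\preceq\sig(\alpha).
\]
It is \emph{regular} if $\sig(g)\prec\sig(\alpha)$. If $\alpha$ has a reducer, it is \emph{sig-reducible}. The set $G$ is a \emph{signature Gr\"obner basis} if every $\alpha$ with $\overline\alpha\ne0$ is sig-reducible.
\end{definition}

\begin{definition}
An element $\alpha\in\Sigma$ is \emph{reducible} by $S\subseteq\Sigma$ if $\sig(\alpha)\in\sig(S^*)$. The set $H$ is a \emph{syzygy basis} if all nonzero syzygies are reducible by it.
\end{definition}

Over a ring, the signatures of $H$ should be closed under taking gcds of coefficients. Let $\sigma_i=u_ia_i\varepsilon_jb_i$ for $i=1,2$. Suppose that one of $a_1,a_2$ is a suffix of the other and one of $b_1,b_2$ is a prefix of the other. With $a$ and $b$ the longer words, put $\lcm(\sigma_1,\sigma_2)=\lcm(u_1,u_2)a\varepsilon_jb$.

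\begin{definition}
Let $\gamma_1,\gamma_2\in H$ have signatures $c_1\sigma_1,c_2\sigma_2$ for which $\lcm(\sigma_1,\sigma_2)=w_1\sigma_1=w_2\sigma_2$ is defined. Their \emph{sig-combination} is $d_1w_1\gamma_1+d_2w_2\gamma_2$, where $d_1c_1+d_2c_2=\gcd(c_1,c_2)$. The set $H$ is \emph{sig-complete} if all its sig-combinations are reducible by $H$.
\end{definition}

Let $L\subseteq\Sigma$ be the additive group generated by $\sig(H^*)$. It is closed under taking multiples, and it contains every term of each of its elements. We write $\equiv$ for congruence modulo $L$.

\begin{lemma}\label{lem:L}
Every term $\tau\in L$ is the signature of a syzygy. If $H$ is sig-complete, then $\tau$ is reducible by $H$.
\end{lemma}

\begin{proof}
Write $\tau=\sig(z_1)+\dots+\sig(z_s)$ with $z_i\in H^*$, keeping only the summands that have the same monomial $\mu$ as $\tau$. Then $\tau=\sig(z_1+\dots+z_s)$.

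For the second claim it suffices, by induction on $s$, to show that $\sig(z_1)+\sig(z_2)\in\sig(H^*)$. Let $z_i$ be a multiple of $\gamma_i\in H$, with $\sig(\gamma_i)=c_i\sigma_i$. Both $\sigma_i$ divide $\mu$, so $\lcm(\sigma_1,\sigma_2)$ is defined and divides $\mu$. Thus $\sig(z_1)+\sig(z_2)$ is a multiple of $\gcd(c_1,c_2)\lcm(\sigma_1,\sigma_2)$. This is the signature of a sig-combination, so it lies in $\sig(H^*)$.
\end{proof}

\section{Ambiguities}

An ambiguity, a notion going back to Bergman~\cite{Ber}, brings two elements to the same leading monomial by shifts with no common factor.

\begin{definition}
An \emph{ambiguity} of $\beta_1,\beta_2\in G$, possibly equal, is a pair
\[
 (p,q)=(u_1a_1\beta_1b_1,\;u_2a_2\beta_2b_2)\quad\text{with}\quad\lm(p)=\lm(q),
\]
where $u_1,u_2$ are coprime, one of the words $a_1,a_2$ is empty, and one of $b_1,b_2$ is empty. It is \emph{regular} if $\sig(p)\not\simeq\sig(q)$, and we then list it so that $\sig(p)\succ\sig(q)$.
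\end{definition}

\begin{remark}
These are the ambiguities of~\cite[Sec.~4]{HV}. Write $\lm(\beta_i)=v_im_i$ with $v_i$ commutative and $m_i$ a word. Coprimality means $u_i=\lcm(v_1,v_2)/v_i$. If $a_i=b_i=1$ for some $i$, we have an inclusion ambiguity. Otherwise, up to symmetry, $a_1m_1=m_2b_2$ with $a_1,b_2\neq1$. This is an overlap ambiguity if $|a_1|<|m_2|$, and an external one if not.
\end{remark}

As usual (compare~\cite[Lem.~4.6]{HV}), every coincidence of leading monomials comes from an ambiguity.

\begin{lemma}\label{lem:amb}
Let $p,q\in G^*$ with $\lm(p)=\lm(q)\ne0$ and $\sig(p)\succ\sig(q)$. Then $p=cwp_0$ and $q=dwq_0$ for a regular ambiguity $(p_0,q_0)$ of $G$, a shift $w$ and nonzero $c,d\in R$.
\end{lemma}

\begin{proof}
Write $p=cu_1a_1\beta_1b_1$ and $q=du_2a_2\beta_2b_2$ with $\beta_i\in G$. The $a_i$ are prefixes, and the $b_i$ suffixes, of the word in $\lm(p)$. So we can factor out $w=\gcd(u_1,u_2)a\otimes b$, where $a$ is the shorter of the $a_i$ and $b$ the shorter of the $b_i$. As $w$ is strictly increasing, the remaining factors satisfy $\lm(p_0)=\lm(q_0)$ and $\sig(p_0)\succ\sig(q_0)$.
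\end{proof}

Each ambiguity has a combination that cancels the leading terms and one that minimises the leading coefficient.

\begin{definition}
Let $(p,q)$ be an ambiguity, and let $\ell=\lcm(\lc(p),\lc(q))$. Its \emph{S-polynomial} is $\frac{\ell}{\lc(p)}p-\frac{\ell}{\lc(q)}q$. If it is regular, its \emph{signature} is that of the S-polynomial,
\[
 \siga(p,q)=\frac{\ell}{\lc(p)}\sig(p).
\]
A \emph{G-polynomial} of $(p,q)$ is an element $cp+dq$ with $c,d\in R$ and $c\lc(p)+d\lc(q)=\gcd(\lc(p),\lc(q))$. The set $G$ is \emph{complete} if each of its ambiguities has a sig-reducible G-polynomial.
\end{definition}

\begin{remark}
In~\cite{HV}, the coefficients $c,d$ are chosen so that the signature does not drop. We allow any choice, so a set that is complete there is complete here. Listing a regular ambiguity in the other order, as~\cite{HV} permits, only changes the sign of its S-polynomial and signature, which affects nothing below.
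\end{remark}

We now come to the notion on which the proof rests.

\begin{definition}
A \emph{staggered sum} is a sum $p_1+\dots+p_s$, with $s\geq0$, of nonzero elements of $G^*$ such that $\sig(p_1)\succ\dots\succ\sig(p_s)$ and no $p_i$ has a regular reducer.
\end{definition}

Over a field, the summands have distinct leading monomials, so one of them is a reducer of the sum. Over a ring this fails. For instance, let $A=\ZZ$, $(f_1,f_2)=(2,3)$, $\varepsilon_1\prec\varepsilon_2$ and $G=\{\varepsilon_1,\varepsilon_2,\varepsilon_2-\varepsilon_1\}$. Then $\varepsilon_2+\varepsilon_1$ is staggered, and both summands have leading monomial $1$. Even so, the leading terms never cancel, and completeness supplies a reducer.

\begin{proposition}\label{prop:reducible}
If $G$ is complete, then every nonempty staggered sum is sig-reducible. In particular, it is not a syzygy.
\end{proposition}

\begin{proof}
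We use induction on the number of summands. A single summand is its own reducer. Write a longer sum as $\pi=p+\rho$, with $p$ the first summand, and let $q$ be a reducer of $\rho$. Then
\[
 \lt(q)=\lt(\rho)\quad\text{and}\quad\sig(q)\prec\sig(p)=\sig(\pi).
\]
If $\lm(p)\ne\lm(q)$, then whichever of $p,q$ has the larger leading monomial is a reducer of $\pi$.

Let $\lm(p)=\lm(q)$. Since $-q$ is not a regular reducer of $p$, the sum $\lt(p)+\lt(q)$ is nonzero, and so it equals $\lt(\pi)$. Write $p=cwp_0$ and $q=dwq_0$ by Lemma~\ref{lem:amb}, and put $e=\gcd(\lc(p_0),\lc(q_0))$. Some G-polynomial of $(p_0,q_0)$ has a reducer $g$, and
\[
 \lt(g)=e\lm(p_0),\qquad\sig(g)\preceq\sig(p_0).
\]
As $e$ divides $\lc(\pi)=c\lc(p_0)+d\lc(q_0)$, the multiple $\frac{\lc(\pi)}{e}wg$ is a reducer of $\pi$.
\end{proof}

\section{Cover criterion}

It remains to show that there are enough staggered sums. This is the role of the cover condition.

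\begin{definition}
A regular ambiguity $(p,q)$ is \emph{covered} by $(G,H)$ if there are $g\in G^*$ and $z\in H^*$, either of which may be $0$, with
\[
 \siga(p,q)=\sig(g)+\sig(z)\quad\text{and}\quad\lm(g)<\lm(p).
\]
\end{definition}

We divide in $\Sigma$, at each step cancelling the signature with a multiple whose leading monomial is as small as possible.

\begin{proposition}\label{prop:expand}
Suppose that every term of $\Sigma$ is reducible by $G\cup H$, and that every regular ambiguity of $G$ is covered by $(G,H)$. Then every $\alpha\in\Sigma$ can be written as $\alpha=\pi+\zeta$, where $\pi$ is a staggered sum with $\sig(\pi)\preceq\sig(\alpha)$ and $\zeta$ is a syzygy with $\sig(\zeta)\in L$.
\end{proposition}

\begin{proof}
We may assume that $\tau=\sig(\alpha)\neq0$. By the first assumption, there is $p\in G^*$, possibly $0$, with $\sig(p)\equiv\tau$. Choose one with $\lm(p)$ least.

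Suppose that $p$ has a regular reducer $q$, and write $p=cwp_0$ and $q=dwq_0$ by Lemma~\ref{lem:amb}. The coefficient $c\lc(p_0)=d\lc(q_0)$ equals $e\lcm(\lc(p_0),\lc(q_0))$ for some nonzero $e\in R$, so $\sig(p)=ew\,\siga(p_0,q_0)$. A cover of $(p_0,q_0)$ gives $g\in G^*$ with $\sig(g)\equiv\siga(p_0,q_0)$ and $\lm(g)<\lm(p_0)$. Then $\sig(ewg)\equiv\tau$ and $\lm(ewg)<\lm(p)$, against the choice of $p$. So $p$ has no regular reducer.

If $\tau\in L$, then $p=0$ by minimality. If $\tau\notin L$, then $\sig(p)\simeq\tau$, since otherwise $\tau$ would be a term of $\tau-\sig(p)\in L$. Either way, $\tau-\sig(p)$ is $0$ or a term of $L$ with the same monomial as $\tau$. By Lemma~\ref{lem:L}, it equals $\sig(z)$ for a syzygy $z$, and therefore
\[
 \sig(\alpha-p-z)\prec\tau.
\]
Repeat this step with $\alpha-p-z$. As $\prec$ is a well-ordering, we reach $0$ after finitely many steps. The nonzero elements $p$ subtracted along the way form the staggered sum $\pi$. The nonzero elements $z$ have strictly decreasing signatures, all in $L$, so their sum $\zeta$ has $\sig(\zeta)\in L$.
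\end{proof}

The two propositions combine to give the criterion~\cite[Thm.~5.3]{HV}.

\begin{theorem}\label{thm:cover}
Let $G\subseteq\Sigma$ and let $H$ be a set of syzygies. Assume that
\begin{enumerate}
\item $\overline\beta\ne0$ for every $\beta\in G$;
\item $G$ is complete and $H$ is sig-complete;
\item every term of $\Sigma$ is reducible by $G\cup H$;
\item $(G,H)$ covers every regular ambiguity of $G$.
\end{enumerate}
Then $G$ is a signature Gr\"obner basis, and $H$ is a syzygy basis.
\end{theorem}

\begin{proof}
Let $0\neq\alpha\in\Sigma$ and write $\alpha=\pi+\zeta$ by Proposition~\ref{prop:expand}, so that $\overline\alpha=\overline\pi$. If $\pi$ is nonempty, then it has a reducer by Proposition~\ref{prop:reducible}, and this is also a reducer of $\alpha$; in particular $\overline\alpha\neq0$. If $\pi$ is empty, then $\alpha=\zeta$ is a syzygy with $\sig(\alpha)\in L$, and it is reducible by $H$ by Lemma~\ref{lem:L}.
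\end{proof}

\begin{remark}
The sig-completeness of $H$ enters only in the last sentence of the proof. Without it, $G$ is still a signature Gr\"obner basis, and the signature of every syzygy lies in $L$. Completeness of $G$ is used only for regular ambiguities.
\end{remark}

\section{Algorithm}

\subsection{Description}

We finally recall~\cite[Alg.~1]{HV}, for which $R$ is assumed computable. It starts with $G=H=\emptyset$ and a queue containing $\varepsilon_1,\dots,\varepsilon_r$. While the queue is nonempty, it performs the following round.
\begin{enumerate}
\item[(a)] Take an element $\alpha$ out of the queue. If it was queued as the S-polynomial of an ambiguity that $(G,H)$ now covers, end the round.
\item[(b)] While $\alpha$ has a regular reducer $g$, replace $\alpha$ by $\alpha-g$.
\item[(c)] If $\overline\alpha=0$, put $\alpha$ in $H$, and add sig-combinations not reducible by $H$ until $H$ is sig-complete.
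\item[(d)] Otherwise put $\alpha$ in $G$. For every ambiguity of $\alpha$ with an element of $G$, queue a G-polynomial, and also the S-polynomial if the ambiguity is regular.
\end{enumerate}
Step~(b) ends because $\lm(\alpha)$ decreases. Step~(c) ends because, up to units, only finitely many signatures can arise from a finite set $H$: they are built from its words, gcds of its coefficients and lcms of its commutative monomials. Step~(d) involves infinitely many elements in general, and these are generated lazily~\cite[Sec.~6.2]{HV}.

\subsection{Correctness}

A run is \emph{fair} if every queued element, including each $\varepsilon_i$, is eventually taken out. Correctness~\cite[Thm.~6.3]{HV} follows from the criterion by the same check as in~\cite{HV}, which we include to keep the paper self-contained.

\begin{theorem}
The sets $G$ and $H$ enumerated by a fair run are a signature Gr\"obner basis and a syzygy basis.
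\end{theorem}

\begin{proof}
We check the assumptions of Theorem~\ref{thm:cover}, noting that reducers and covers persist as $G$ and $H$ grow. No syzygy is put in $G$, which gives~(1). The set $H$ is sig-complete after each round, hence also in the limit. A queued G-polynomial either has a reducer in step~(b) or enters $G$ unchanged and becomes its own reducer. This gives~(2).

An element reaching step~(b) leaves in $G\cup H$ an element with the same signature and no larger leading monomial. For the $\varepsilon_i$, this gives~(3). The S-polynomial of a regular ambiguity $(p,q)$ has signature $\siga(p,q)$ and leading monomial below $\lm(p)$. So $(p,q)$ is either covered already in step~(a), or covered by the element that its S-polynomial leaves. This gives~(4).
\end{proof}

\end{document}
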